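\documentclass[a4paper,english]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\NEXP}{\textsf{NEXP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\let\geq\geqslant
\let\leq\leqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Packing Coins on a Table is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study how densely disks of finitely many sizes can be packed in the plane when their proportions are prescribed. We construct a fixed finite list of algebraic radii, the largest less than~16 times the smallest, with three properties. It is undecidable whether given rational proportions can be packed with a given density. For some rational proportions, the optimal density is attained neither by a periodic packing nor by several periodic packings side by side. Finally, it is \NEXP-hard to decide whether the disks fit into a square when their multiplicities are written in binary, so this problem is not in~\NP. All three results follow from a simulation of arbitrary Wang tiles by disks.
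\end{abstract}

\section{Introduction}

The densest way to lay equal coins on a large table is the hexagonal packing, as shown by Thue and Fejes T\'oth~\cite{fejestoth}. The same question for balls in space is Kepler's problem, settled by Hales~\cite{hales}. For coins of several sizes, the answer is known only in special cases. In all solved cases that we are aware of, the optimum is attained by a periodic packing, or by a few periodic packings in separate regions of the table. Is this always so? And is there a general method, however slow, that decides whether a proposed density can be reached?

Algorithmically, the known lower bounds for disks are much weaker than these questions suggest. Demaine, Fekete, and Lang~\cite{dfl} proved that packing given disks into a square is \NP-hard. Alt et al.~\cite{alt} proved \NP-hardness even when all disks must stand on a common line, and pointed out that some packing problems are not known to be in~\NP.

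We fix radii $r_1,\dots,r_k$ and describe a \emph{family} of disks by its multiplicities $m=(m_1,\dots,m_k)$. Let $S(m)$ be the side length of the smallest square into which the family can be packed. The area needed per copy of the family is
\[
  A(m)=\inf_{n\geq 1} S(nm)^2/n .
\]
The infimum is also the limit, since packed squares can be put next to each other. The optimal density for the proportions $m_1:\dots:m_k$ is $\pi\sum_i m_ir_i^2/A(m)$.

A \emph{periodic} packing is invariant under a lattice of translations. Its \emph{content} is the family of disks in one period, and its \emph{area} is the area of one period. A \emph{mixture} is a finite list of periodic packings with positive weights, and its content and area are the weighted sums. A mixture with content~$m$ has area at least~$A(m)$, because its components can be laid out in separate large regions.

\subparagraph{Related work.}

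Heppes~\cite{heppes} and B\'edaride and Fernique~\cite{bedaride} found the densest packings of two disk sizes for nine special ratios. Blind~\cite{blind} showed that nearly equal disks cannot beat the hexagonal density. Likos and Henley~\cite{likos} proposed a phase diagram for two sizes with prescribed proportions. See Pchelina~\cite{pchelina} for a recent introduction, and Fernique~\cite{fernique} for a survey of open questions, including questions of computability.

Abrahamsen, Miltzow, and Seiferth~\cite{ams} proved that many packing problems with polygonal or curved pieces are $\exists\R$-complete, and left the case of disks open. Miyazawa et al.~\cite{miyazawa} gave asymptotic approximation schemes for disks. In one dimension, bin packing with a constant number of sizes and binary multiplicities can be solved in polynomial time~\cite{goemans}.

Berger~\cite{berger} proved that tiling the plane with Wang tiles is undecidable. Radin~\cite{radin} used aperiodic tiles to build particle models without periodic ground states. Bowen and Radin~\cite{bowen} showed that densest ball packings in hyperbolic space are typically not periodic. We know of no earlier undecidability result for packing disks in the Euclidean plane.

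Several of our tools have a history. Demaine et al.~\cite{dfl} control a packing by filling its holes with smaller disks, and Abrahamsen et al.~\cite{ams} give their pieces ``fingerprints'' so that they fit together in only one way. Our density bound starts from the Delaunay proof of Thue's theorem, as presented by Chang and Wang~\cite{chang}. Correction terms that cancel around each vertex are a standard device in such bounds~\cite{bedaride}. The positive gradient in Lemma~\ref{lem:gradient} is a stress in the sense of rigidity theory~\cite{connelly}.

\subparagraph{Our results.}

Section~\ref{sec:prelim} collects facts about tilings and about the hole between three disks. In Sections~\ref{sec:construction} and~\ref{sec:lower} we prove that disks can simulate any set of Wang tiles (Theorem~\ref{thm:simulation}). The main difficulty is that disks of different sizes are free to separate into simple periodic phases. We construct radii for which every arrangement that does not encode a tiling wastes a positive fraction of the area.

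In Section~\ref{sec:undecidable}, we deduce that for a fixed list of radii the question ``is $A(m)\leq a$?'' is undecidable (Theorem~\ref{thm:undecidable}). We also find a family~$m$ for which no mixture attains~$A(m)$ (Theorem~\ref{thm:aperiodic}).

In Section~\ref{sec:nexp}, we show that packing disks of a constant number of sizes into a square is \NEXP-hard when the multiplicities are given in binary (Theorem~\ref{thm:nexp}). This holds also for rational radii. Since $\NP\neq\NEXP$, the problem is unconditionally not in~\NP.

The union of the lists of radii used for these three theorems serves for all of them, and its largest radius is less than~16 times its smallest.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Tilings.}

A \emph{Wang tile} is a unit square with a color on each side. Tiles are never rotated. A block of tiles, or a tiling of the plane, is \emph{valid} if adjacent tiles have the same color on their common side.

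Let $f$ be a probability vector on a finite set~$\W$ of tiles. We call~$f$ \emph{realizable} if there is a translation-invariant probability measure on valid tilings under which the tile at the origin has distribution~$f$. We call it \emph{$(L,\delta)$-realizable} if there is a random valid $L\times L$ block whose expected tile frequencies are within $\ell_1$-distance~$\delta$ of~$f$. We call it \emph{balanced} if every color is as frequent on north sides as on south sides, and as frequent on east sides as on west sides. The realizable vectors are balanced and form a convex set.

\begin{lemma}\label{lem:limit}
  A realizable vector is $(L,0)$-realizable for all~$L$. A vector that is $(L_n,\delta_n)$-realizable with $L_n\to\infty$ and $\delta_n\to0$ is realizable.
\end{lemma}
\begin{proof}
  For the first claim, restrict the measure to a block. For the second, translate a uniformly random cell of the random block to the origin. By compactness, a subsequence of these distributions converges weakly. The limit is a translation-invariant measure on valid tilings with the required frequencies.
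\end{proof}

\subparagraph{The standard cluster.}

Let $B_1,B_2,B_3$ be mutually touching unit disks, and let~$P$ be the disk between them that touches all three. For $\{i,j,k\}=\{1,2,3\}$, let $Q_k$ be the disk between $B_i$, $B_j$, and~$P$ that touches these three; see Figure~\ref{fig:cluster}. By Descartes' circle theorem, $P$ and~$Q_k$ have radii
\[
  p=\frac{1}{3+2\sqrt3}\approx0.1547,\qquad q=\frac1{9+4\sqrt3}\approx0.0628 .
\]
Note that $1/q<16$. We put $\beta=1+p=2/\sqrt3$, $\gamma=p+q$, and $\lambda=1+q$. We will also need the constants
\begin{gather*}
  \kappa_1=3q-p\approx0.034,\qquad \kappa_2=1+2p+q\approx1.372,\qquad \kappa_3=3-p\approx2.845,\\
  \kappa_4=\kappa_2/3+2q\approx0.583,\qquad \kappa_5=p+3q\approx0.343 .
\end{gather*}
They satisfy $3\kappa_4=\kappa_1+\kappa_2+\kappa_5$.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=2.6]
    \clip (-1.3,-0.8) rectangle (1.3,1.4);
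    \foreach \a/\k in {90/1,210/2,330/3}{
      \draw[fill=black!7] (\a:1.1547) circle (1);
      \node at (\a:1.28) {$B_{\k}$};}
    \foreach \a in {270,30,150}{\draw[fill=black!40] (\a:0.2175) circle (0.0628);}
    \draw[fill=black!20] (0,0) circle (0.1547);
    \draw[dashed] (90:1.1547)--(210:1.1547)--(330:1.1547)--cycle;
    \node at (0,0) {$P$};
    \node at (0.19,-0.29) {$Q_1$};
    \node at (0.36,0.06) {$Q_2$};
    \node at (-0.36,0.06) {$Q_3$};
  \end{tikzpicture}
  \caption{The standard cluster.}
  \label{fig:cluster}
\end{figure}

The \emph{contacts} are the twelve pairs $PB_i$, $PQ_k$, and $B_iQ_k$ with $i\neq k$. The pairs $B_iB_j$ are not counted as contacts. Let $\ell^0\in\R^{12}$ list the distances between the centers in these pairs. They are equal to $\beta$, $\gamma$, and~$\lambda$, respectively.

For any vector~$\ell$ near~$\ell^0$, let $\phi_{ik}(\ell)$ be the angle at~$P$ in a triangle $PB_iQ_k$ with the side lengths given by~$\ell$. Put
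\[
  \theta_k=\phi_{ik}+\phi_{jk},\qquad \Theta=\theta_1+\theta_2+\theta_3-2\pi .
\]
Place three points at the distances $PB_1,PB_2,PB_3$ from the origin, so that points~$i$ and~$j$ subtend the angle $\theta_k-\Theta/3$. Let $\Delta(\ell)$ be the triangle they form, and let $\alpha_1,\alpha_2,\alpha_3$ be its angles. All these quantities are smooth functions of~$\ell$. If $\ell$ comes from seven points close to the standard centers, then $\Theta(\ell)=0$ and $\Delta(\ell)$ is congruent to the triangle $B_1B_2B_3$.

\begin{lemma}\label{lem:gradient}
  \begin{enumerate}[(a)]
  \item Let each entry of~$\ell$ be the sum of the two radii, and let the radii of $B_i$, $P$, $Q_k$ vary by $dR_i$, $dp$, $dq_k$ from their standard values. Then
    \[
      \gamma\,d\theta_k=\tfrac12\kappa_1(dR_i+dR_j)-\kappa_2\,dp+\kappa_3\,dq_k .
    \]
  \item All twelve partial derivatives of $G=\operatorname{area}(\Delta)+\gamma\Theta/4$ at~$\ell^0$ are positive.
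  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $x_i$, $y_k$, $z_{ik}$ for the entries $PB_i$, $PQ_k$, $B_iQ_k$. At~$\ell^0$ we have $\phi_{ik}=\pi/3$ and $x_iy_k\sin\phi_{ik}=\gamma$. Differentiating the law of cosines gives
  \[
    \gamma\,d\phi_{ik}=\lambda\,dz_{ik}-(\beta-\gamma/2)\,dx_i+(\beta/2-\gamma)\,dy_k .
  \]
  Substituting $dx_i=dR_i+dp$, $dy_k=dp+dq_k$, and $dz_{ik}=dR_i+dq_k$ proves~(a).

  The area of~$\Delta$ is $\frac12\sum_k x_ix_j\sin(\theta_k-\Theta/3)$. The three angles have constant sum and are equal at~$\ell^0$, so the differential of the area there is $\sum_i dx_i$. Hence
  \[
    dG=\Big(1-\frac{2\beta-\gamma}4\Big)\sum dx_i+\frac{\beta-2\gamma}4\sum dy_k+\frac\lambda4\sum dz_{ik},
  \]
  and the three coefficients are positive.
\end{proof}

We fix a small closed box~$U$ centered at~$\ell^0$ and a constant $c_0>0$ such that all partial derivatives of~$G$ on~$U$ are at least~$2c_0$. Disks with radius close to $1$, $p$, and~$q$ are called \emph{large}, \emph{medium}, and \emph{small}. A \emph{cluster} consists of three large disks~$B_i$, a medium disk~$P$, and three small disks~$Q_k$ that do not overlap and whose distance vector satisfies $\ell\in U$ and $\Theta(\ell)=0$. The \emph{area} and \emph{angles} of a cluster are those of~$\Delta(\ell)$. In particular, its area is~$G(\ell)$.

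\begin{lemma}\label{lem:hole}
  There is a constant $\rho>0$ with the following property. Consider a packing in which every radius is within~$\rho$ of $1$, $p$, or~$q$, and a triangle with sides at most $2+\rho$ spanned by the centers of three large disks. The angles of this triangle are within $5^\circ$ of~$60^\circ$, and it contains at most one center of a medium disk. If it contains one, then it contains at most three centers of small disks. If it contains three, then the seven disks form a cluster.
\end{lemma}
\begin{proof}
  If $z=\sum_i\mu_iz_i$ is a convex combination of three points and $z_0$ is any other point, then
  \[
    \sum_i\mu_i\big(|z_0-z_i|^2-|z-z_i|^2\big)=|z_0-z|^2>0 .
  \]
  So $z$ is closer than~$z_0$ to one of the~$z_i$. Now let $\rho=0$, so that the large disks are those of the standard cluster. By the observation, a medium disk centered in the triangle must be~$P$. Applying it to the three triangles $B_iB_jP$ shows that a small disk must then be one of the~$Q_k$. The claim for small $\rho>0$ follows by compactness.
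\end{proof}

\section{Disks that Simulate Wang Tiles}\label{sec:construction}

This section and the next prove the following theorem.

\begin{theorem}\label{thm:simulation}
  For every finite set~$\W$ of Wang tiles there are families~$\D_t$, $t\in\W$, of disks with algebraic radii and a constant~$C$ such that the following holds. Let $f$ be a balanced probability vector, let $M$ be a positive integer such that all $Mf_t$ are integers, and let $\D$ consist of $Mf_t$ copies of each~$\D_t$.
  \begin{enumerate}[(a)]
  \item If $f$ is realizable, then $\D$ fits into a square of area $M(1+CM^{-1/4})$.
  \item Every mixture with content~$\D$ has area $M(1+\xi)$ for some $\xi\geq0$. If $\xi=0$, then $\W$ admits a doubly periodic tiling.
  \item If such a mixture exists and $CL^2\xi<1$, then $f$ is $(L,CL^2\xi)$-realizable.
  \end{enumerate}
  The radii can be chosen arbitrarily close to the three numbers $s$, $sp$, and $sq$, where $s=(18\sqrt3)^{-1/2}$.
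\end{theorem}

A packing in a square extends to a periodic packing of the same area, so (b) and~(c) also apply to squares. In the proof we scale all lengths by~$1/s$. The critical area is then $18\sqrt3\,M$.

\subparagraph{Labels and types.}

Identify $\Z^2$ with the triangular lattice of edge length two, with edge directions $\pm e_1$, $\pm e_2$, and $\pm(e_2-e_1)$. The \emph{class} of a vertex is its residue modulo three. A vertex and its six neighbors have seven different classes.

The \emph{patch} of a tile~$t$ consists of the 18 triangles with vertices in $\{0,1,2,3\}^2$. Each vertex of the patch gets a \emph{label}, which consists of its class and a datum. For the four inner vertices the datum is~$t$. For the two middle vertices of each side it is the color of~$t$ on this side. For the four corners it is empty.

A \emph{type} is the set of the three labels of a triangle in some patch. The classes in a type determine the position of the triangle in the patch. A valid block of tiles gives a labeling of a piece of the lattice in which every triangle carries a type. Conversely, take such a labeling, with the right classes, of a rectangular array of patches. In each patch, the four inner vertices are connected by edges and so name the same tile. Each middle vertex of a side is adjacent to an inner vertex and so carries the color of this tile. The labeling therefore comes from a valid block.

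\subparagraph{The disks.}

We use four sets of parameters, chosen in this order: a rational number $b_x\in[\frac12,1]$ for each label~$x$, a small number $\eta>0$, a much smaller rational number $\eps>0$, and a rational vector~$u_c$ with $|u_c|\leq1$ for each class~$c$. The constants in $O(\cdot)$ are absolute unless we say otherwise.

The large disk with label~$x$ has radius $1-\eps b_x$. We move every lattice vertex of class~$c$ by~$\eps^2u_c$. For a type~$T$, put its three large disks at the vertices of the corresponding displaced triangle. Add the medium disk~$P_T$ that touches all three. For each $x\in T$, add the small disk $Q_{T,x}$ that touches~$P_T$ and the two large disks other than~$x$. By the implicit function theorem, these disks exist near their standard positions and depend smoothly on the data. Their radii are algebraic. We call this cluster the \emph{model} of~$T$. All its twelve contacts are touching pairs, while its large disks are disjoint. Its medium and small disks lie inside the triangle.

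The family~$\D_t$ consists of the nine large disks at the vertices $\{0,1,2\}^2$ of the patch of~$t$, and of the medium and small disks in the models of its 18 triangles. So $\D$ has $N=9M$ large, $2N$ medium, and $6N$ small disks.

\begin{lemma}\label{lem:radii}
  Let $b(T)=\sum_{x\in T}b_x$. Up to errors $O(\eps^2)$, the radii of $P_T$ and $Q_{T,x}$ are
  \[
    p+\eps\,b(T)/3\qquad\text{and}\qquad q+\eps\big(\kappa_4b(T)-\kappa_5b_x\big)/\kappa_3 .
  \]
\end{lemma}
\begin{proof}
  We differentiate with respect to~$\eps$ at zero. The large centers do not move, and $dR_k=-b_k$, where $b_k$ is the value of the label of~$B_k$. Let $v$ be the velocity of the center of~$P$, and let $n_k$ be the unit vector from~$P$ towards~$B_k$. Tangency gives $v\cdot n_k=b_k-dp$. As $\sum n_k=0$, we get $dp=b(T)/3$.

  The distance from~$P$ to the side $B_iB_j$ is $h=1/\sqrt3$, and it changes at the rate $v\cdot n_k$. Motion parallel to this side does not affect~$\theta_k$ to first order. From $\theta_k=2\arctan(1/h)$ we get $d\theta_k=-\frac32(b_k-dp)$. Lemma~\ref{lem:gradient}(a) now gives
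  \[
    \kappa_3\,dq_k=\Big(\frac{\gamma+\kappa_1}2+\frac{\kappa_2}3\Big)b(T)-\frac{3\gamma+\kappa_1}2\,b_k=\kappa_4b(T)-\kappa_5b_k .\qedhere
  \]
\end{proof}

\subparagraph{Telling the disks apart.}

Consider any cluster made of our disks. Let $\bar\ell\in\R^{12}$ list the sums of the radii in its twelve contacts. We call the cluster \emph{matched} if its disks are the seven disks of one model, possibly with the small disks permuted.

\begin{lemma}\label{lem:matched}
  The numbers~$b_x$ can be chosen pairwise distinct and so that the following holds for all small~$\eps$. Differently named disks have different radii, and every cluster that is not matched has $|\Theta(\bar\ell)|\geq c_1\eps$. Here $c_1>0$ depends only on the~$b_x$.
\end{lemma}
\begin{proof}
  Let $P_T$ be the medium disk of the cluster. For a label~$x$, let $n(x)$ be the number of large disks with label~$x$. Let $j(x)$ count the small disks $Q_{T',y}$ with $x\in T'$, and let $j'(x)\leq j(x)$ count those with $y=x$. By Lemmas~\ref{lem:gradient}(a) and~\ref{lem:radii},
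  \[
    \gamma\,\Theta(\bar\ell)=\eps\sum_xe_xb_x+O(\eps^2),\qquad
    e_x=\kappa_4j(x)-\kappa_5j'(x)-\kappa_1n(x)-\kappa_2[x\in T].
  \]

  Suppose that all $e_x$ vanish. Let $x\notin T$. If $j(x)\geq1$, then $e_x\geq\kappa_4-\kappa_5-3\kappa_1>0$. So $j(x)=0$, and then $n(x)=0$. It follows that all three small disks belong to the type~$T$. For $x\in T$ we thus have $j(x)=3$, and
  \[
    0=e_x=\kappa_5\big(1-j'(x)\big)+\kappa_1\big(1-n(x)\big).
  \]
  Since $2\kappa_1<\kappa_5$, this forces $j'(x)=n(x)=1$. So the cluster is matched.

  The clusters that are not matched therefore give finitely many nonzero linear forms in the~$b_x$. The first-order terms in the radii of differently named disks of the same kind also differ by nonzero linear forms. We choose the~$b_x$ so that none of these forms vanishes.
\end{proof}

\subparagraph{An inequality for one cluster.}

The function~$\Theta$ does not notice a permutation of the small disks. To penalize permutations we use the correction term
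\[
  V(\ell)=\sum_{k=1}^3b_k\big(\alpha_k(\ell)-\pi/3\big),
\]
where $b_k$ is again the value of the label of~$B_k$.

We also give each disk~$D$ a \emph{weight}~$w(D)$. Let $\omega(D)$ be the sum of the partial derivatives of~$G$ at~$\ell^0$ over the contacts of~$D$. By symmetry, this depends only on whether $D$ is large, medium, or small. Let $\delta(D)$ be the radius of~$D$ minus $1$, $p$, or~$q$, respectively. For large and small disks we put $w(D)=\omega(D)\delta(D)$. The \emph{surplus} of a cluster is
\[
  G(\ell)+\eta V(\ell)-\sqrt3-\sum_{D\text{ in the cluster}}w(D).
\]
We define $w(P_T)$ so that the model of~$T$ has surplus exactly zero. In a model we have $\ell=\bar\ell$ and $V=O(\eps^2)$. Expanding~$G$ at~$\ell^0$ shows that $w(P_T)=\omega(P_T)\delta(P_T)+O(\eps^2)$. In particular, all weights are~$O(\eps)$.

For $\tau>0$, a cluster is \emph{$\tau$-correct} if it is matched, its small disks are in the same positions as in the model, and each of its angles differs from the corresponding angle of the model by less than~$\tau$.

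\begin{lemma}\label{lem:surplus}
  Let $\eta$ be sufficiently small, and let $\eps$ be sufficiently small depending on~$\eta$. Then every cluster has nonnegative surplus. For every $\tau>0$, the surplus of the clusters that are not $\tau$-correct is bounded away from zero.
\end{lemma}
\begin{proof}
  The disks do not overlap, so $\ell\geq\bar\ell$ in every entry. Put $\sigma=\|\ell-\bar\ell\|_1$. For small~$\eta$, all partial derivatives of $G+\eta V$ on~$U$ are at least~$c_0$. Hence the surplus is at least $\bar s+c_0\sigma$, where
  \[
    \bar s=G(\bar\ell)+\eta V(\bar\ell)-\sqrt3-\sum w(D)=\eta V(\bar\ell)+O(\eps^2).
  \]
  We distinguish three cases.
  \begin{enumerate}[(1)]
  \item The cluster is not matched. We have $\Theta(\ell)=0$ and $|\Theta(\bar\ell)|\geq c_1\eps$. As $\Theta$ is Lipschitz, $\sigma\geq c_2\eps$, where $c_2>0$ depends only on the~$b_x$. Since $V(\bar\ell)=O(\eps)$, the surplus is at least $c_0c_2\eps-O(\eta\eps+\eps^2)>0$.

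  \item The cluster is matched, but position~$k$ holds the small disk that belongs in position~$\nu(k)$, for a permutation $\nu\neq\mathrm{id}$. Compare $\bar\ell$ with the distance vector of the model. The entries $PB_i$ are the same. By Lemmas~\ref{lem:gradient}(a) and~\ref{lem:radii}, the angle~$\theta_k$ has changed by $\eps\kappa_5(b_k-b_{\nu(k)})/\gamma+O(\eps^2)$. The first-order terms sum to zero. In the standard cluster the three large centers lie on a circle around~$P$, so by the inscribed angle theorem $\alpha_k$ changes by half as much as~$\theta_k$, to first order. Therefore
    \[
      V(\bar\ell)=\frac{\eps\kappa_5}{2\gamma}\sum_kb_k(b_k-b_{\nu(k)})+O(\eps^2)
      =\frac{\eps\kappa_5}{4\gamma}\sum_k(b_k-b_{\nu(k)})^2+O(\eps^2).
    \]
    The $b_k$ are distinct, so $\bar s>0$ when $\eps$ is small compared with~$\eta$.

  \item The cluster is matched and its small disks are in the right positions. Then $\bar\ell$ is the distance vector of the model, and $\bar s=0$ exactly. The surplus is at least~$c_0\sigma$, and the angles differ from those of the model by~$O(\sigma)$.
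  \end{enumerate}
  In the first two cases the positive lower bound depends only on the names of the seven disks, for which there are finitely many possibilities.
\end{proof}

\begin{lemma}\label{lem:total}
  If the large disks are counted six times each, then the disks of~$\D$ have total weight zero.
\end{lemma}
\begin{proof}
  Consider the $18M$ models in the patches of the $M$ tiles. Fix a label~$x$ and one of the six triangles around a vertex of its class. Since $f$ is balanced, the number of models that have~$x$ in this position equals the number of large disks with label~$x$ in~$\D$. So the total weight is the sum of the weights of the models. By the definition of~$w(P_T)$, this is the sum of $\operatorname{area}-\sqrt3+\eta V$ over the models.

  The displacements are periodic, so the areas in each patch add up to~$18\sqrt3$. The terms~$V$ cancel, because the six angles around a displaced vertex add up to~$2\pi$.
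\end{proof}

\subparagraph{Choosing the displacements.}

If the models were equilateral, each of them would tile the plane by reflections. The displacements prevent this. Let $\psi_1,\dots,\psi_6$ be the angles around a displaced vertex. We choose the vectors~$u_c$ so that, at every vertex,
\begin{equation}\label{eq:nofold}
  \sum_{i=1}^6 n_i\psi_i\neq\pi\qquad\text{for all integers $n_i\geq0$ with $\textstyle\sum n_i=3$.}
\end{equation}
This is possible. The six neighbors can be moved independently, and turning one of them about the vertex changes the sum at the rate $\pm(n_i-n_{i+1})$. This rate is nonzero for some~$i$, as six equal integers cannot add up to three. So we need only avoid the zeros of finitely many nonconstant analytic functions.

We fix $\tau>0$ so that the two sides of~\eqref{eq:nofold} always differ by more than~$3\tau$. From now on, \emph{correct} means $\tau$-correct.

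\subparagraph{A tiling implies a dense packing.}

We prove Theorem~\ref{thm:simulation}(a), with constants that depend on~$\W$. Let $L=\lceil M^{1/4}\rceil$. By Lemma~\ref{lem:limit} and Carath\'eodory's theorem, $f$ is a convex combination of the frequency vectors of at most $|\W|$ valid $L\times L$ blocks, with coefficients~$\mu_j$. Take $\lfloor\mu_jM/L^2\rfloor$ copies of the $j$th block. They use each tile~$t$ at most $Mf_t$ times, and they use all but $O(L^2)$ of the $M$ tiles.

Place the disks of each block as in the models. They do not overlap, and they lie in a $60^\circ$ rhombus of side $6L+O(1)$ and area $18\sqrt3L^2(1+O(1/L))$. All the rhombi fit into a square of area $18\sqrt3M(1+O(1/L))+O(L\sqrt M)$. The remaining $O(\sqrt M)$ disks fit into a strip of constant width along one side. The total area is $18\sqrt3M(1+O(M^{-1/4}))$.

\section{A Dense Packing Implies a Tiling}\label{sec:lower}

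Consider a periodic packing with content~$\D$ and area $2\sqrt3N+E$, so that $E=18\sqrt3M\xi$. We count all objects per period. For a mixture, every count below is to be read as the weighted sum over the components. By passing to a sublattice and dividing the weight by its index, we may assume that no nonzero period is shorter than four.

Start with the centers of the large disks. Add \emph{dummy} points periodically, as long as all distances between points remain at least~$1.9$. The dummy points ignore the medium and small disks. Let $N'$ be their number. Take a periodic Delaunay triangulation of the resulting points. Counting angles shows that it has $2N+2N'$ triangles. Assign each medium and small disk periodically to a triangle that contains its center.

A triangle is \emph{regular} if it has no dummy vertex and its sides are at most $2+\rho$. A regular triangle is \emph{full} if one medium and three small disks are assigned to it. By Lemma~\ref{lem:hole}, a full triangle carries a cluster. We call the triangle \emph{correct} if it is full and this cluster is correct.

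\begin{lemma}\label{lem:few}
  If $\eta$ and $\eps$ are sufficiently small, then $E\geq0$, and at most $C'E$ triangles are not correct. The constant~$C'$ depends only on the construction.
\end{lemma}
\begin{proof}
  Let $I$ be the number of triangles that are not regular. The lemma follows from five observations.
  \begin{enumerate}[label=(\Alph*),leftmargin=2.4em]
  \item\label{obs:shape} Every triangle has sides at least~$1.9$ and circumradius at most~$1.9$. So all its angles are at least~$30^\circ$, and its largest angle lies between $60^\circ$ and~$120^\circ$. Every vertex has degree at most~12. A triangle with shortest side~$a$ has area at least $\sqrt3a^2/4$. This is more than $\sqrt3-0.17$ in general, and at least $\sqrt3-O(\eps)$ if there is no dummy vertex. Only $O(1)$ disks are assigned to each triangle.

  \item\label{obs:irregular} There is an absolute constant $c_3>0$ such that
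    \[
      E\geq c_3I+\sum_{\text{regular }\Delta}\big(\operatorname{area}(\Delta)-\sqrt3\big).
    \]
    Indeed, $E=2\sqrt3N'+\sum_\Delta(\operatorname{area}(\Delta)-\sqrt3)$. Each dummy point can pay $2\sqrt3/12>0.28$ to each of its triangles, which exceeds the deficit of~$0.17$. Next, a triangle with sides at least~$2$ and circumradius at most~$1.9$ has all angles strictly between $30^\circ$ and~$120^\circ$. Its area is therefore at least~$\sqrt3$, with equality only if all sides are~$2$. By compactness, if $\eps$ is small, then the area of an irregular triangle without dummy vertices exceeds~$\sqrt3$ by a constant.

  \item\label{obs:full} All but $O(I)$ triangles are full. We have $N'=O(I)$, so there are $2N+O(I)$ triangles. Only $O(I)$ of the $2N$ medium disks lie in irregular triangles, and a regular triangle holds at most one. So all but $O(I)$ triangles are regular and hold a medium disk. These triangles hold all but $O(I)$ of the $6N$ small disks, and each holds at most three.

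  \item\label{obs:cancel} The weights of the clusters in the full triangles add up to $O(\eps I)$, and their terms~$V$ add up to~$O(I)$. To see this, note that by~\ref{obs:full} all but $O(I)$ vertices are surrounded by full triangles. Such a vertex has degree six, because its angles are within $5^\circ$ of~$60^\circ$. So its weight is counted six times, and its contributions to~$V$ cancel. All but $O(I)$ medium and small disks lie in full triangles. Now apply Lemma~\ref{lem:total}.

  \item Use the definition of the surplus for the full triangles, and use~\ref{obs:shape} for the $O(I)$ other regular triangles. Then \ref{obs:irregular} and~\ref{obs:cancel} give
    \[
      E\geq\big(c_3-O(\eta+\eps)\big)I+\sum_{\text{full }\Delta}\operatorname{surplus}(\Delta).
    \]
  \end{enumerate}
  For small $\eta$ and~$\eps$, the coefficient of~$I$ is at least~$c_3/2$. Lemma~\ref{lem:surplus} and~\ref{obs:full} complete the proof.
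\end{proof}

A vertex is \emph{good} if all its triangles are correct. It is then the center of a large disk, so it has a label and a class.

\begin{lemma}\label{lem:star}
  Let $v$ be a good vertex of class~$c$. Its neighbors have the six classes of the lattice neighbors of~$c$, in the same or the reversed cyclic order.
\end{lemma}
\begin{proof}
  The vertex has degree six, and each of its triangles carries a type. So the classes of its neighbors form a closed walk of length six on the hexagon of classes around~$c$. Suppose this walk does not go around the hexagon. Then it traverses each edge equally often in both directions, say $2n_i$ times in total, where $\sum n_i=3$. The angles at~$v$ add up to~$2\pi$, and their sum is within $6\tau$ of $2\sum n_i\psi_i$. This contradicts the choice of~$\tau$.
\end{proof}

For a good vertex~$v$ and a lattice direction~$e$, write $v+e$ for the unique neighbor whose class is that of~$v$ plus~$e$. As long as all vertices involved are good, we have $(v+e)+(-e)=v$. For consecutive directions $e$ and~$e'$, the vertices $v$, $v+e$, $v+e'$ form a triangle, and so $(v+e)+(e'-e)=v+e'$. It follows that steps in the directions $e_1$ and~$e_2$ commute.

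A \emph{cell} is a large disk of class~$(1,1)$. There are $M$ cells, and $Mf_t$ of them have datum~$t$. A cell is \emph{safe} if all vertices within graph distance~$6L$ are good. Starting from a safe cell~$v$, the steps above map an $L\times L$ array of patches into the triangulation, preserving classes and triangles. Every triangle in the image carries a type. So the data of the cells $v+3(i,j)$, for $0\leq i,j<L$, form a valid block.

By Lemma~\ref{lem:few}, only $O(\xi M)$ vertices are not good, where the constants now depend on~$\W$. Edges have length at most~$3.8$, so each such vertex makes $O(L^2)$ cells unsafe. The fraction of unsafe cells is thus $\zeta=O(L^2\xi)$. Suppose $\zeta<1$, and choose a safe cell~$v$ uniformly at random. For fixed $(i,j)$, the map $v\mapsto v+3(i,j)$ is injective and commutes with the periods. So the tile in position $(i,j)$ has a distribution within $\ell_1$-distance~$2\zeta$ of~$f$. This proves Theorem~\ref{thm:simulation}(c).

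Lemma~\ref{lem:few} also gives $\xi\geq0$. If $\xi=0$, then all vertices are good, and the steps define an action of~$\Z^2$ on the finitely many vertices in one period. The resulting tiling of the plane is doubly periodic. This proves~(b) and completes the proof of Theorem~\ref{thm:simulation}.

\section{Undecidability and Aperiodicity}\label{sec:undecidable}

To apply Theorem~\ref{thm:simulation}, we must specify the frequency of every tile. A reduction cannot know these frequencies, since they depend on the computation being simulated. We therefore add tiles that store any unused supply.

A \emph{rule} consists of a finite alphabet, divided into \emph{groups}, and a set of allowed $2\times2$ blocks of letters. We assume that every group contains the lower left letter of some allowed block. An array of letters is valid if all its $2\times2$ blocks are allowed. For a probability vector~$g$ on the groups, we define \emph{realizable} and \emph{$(L,\delta)$-realizable} as before, using the frequencies of the groups. Lemma~\ref{lem:limit} holds with the same proof.

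\begin{lemma}\label{lem:storage}
  For every rule there are a set~$\W$ of Wang tiles and a rational affine map $g\mapsto f(g)$, from probability vectors on the groups to balanced probability vectors on~$\W$, with the following properties.
  \begin{enumerate}[(a)]
  \item If $g$ is realizable, then so is~$f(g)$.
  \item If $f(g)$ is $(L+10,\delta)$-realizable and $\delta+1/L$ is sufficiently small, then $g$ is $(L,O(\delta+1/L))$-realizable. The constants depend only on the rule.
  \end{enumerate}
\end{lemma}
\begin{proof}
  There are three kinds of tiles.
  \begin{itemize}
  \item The \emph{core tiles} are the allowed $2\times2$ blocks. The color of a side is the pair of letters along it. The group of a core tile is that of its lower left letter, so it is determined by the south color. Valid tilings by core tiles correspond to valid arrays of letters.
  \item For every pair of letters and each of the four sides, there is a \emph{plug}, meant to be placed against that side of a core tile. Its front has the given pair as its color. Its back has a special color that names the side, and for the south side also the group. Its other two sides are blank.
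  \item There are three shapes of \emph{frames}. A \emph{cross frame} is a $5\times5$ square without the central cross of five cells. A \emph{vertical frame} is a rectangle of width~3 and height~4 without its two central cells. A \emph{horizontal frame} is the same shape turned by~$90^\circ$. The edges at the ends of the hole match the backs of the plugs for the respective sides, and all other boundary edges are blank. So there is one cross frame and one vertical frame for each group, and a single horizontal frame. We cut each frame into unit tiles and give each cut its own color. Any one of these tiles forces the whole frame.
  \end{itemize}
  In a valid tiling, every plug lies in a frame. A cross frame holds a core tile of its group and the four plugs that fit it. Each of the other frames holds two plugs with equal fronts.

  Let $k_j\geq1$ be the number of core tiles in group~$j$. Take one copy of each core tile together with the four plugs that fit it. For each~$j$, add $k_j-g_j$ cross frames and $g_j$ vertical frames of group~$j$. Add one horizontal frame. The total number~$Z$ of tiles does not depend on~$g$, and dividing by~$Z$ defines~$f(g)$. Every color other than blank is balanced by construction, so blank is balanced as well.

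  For~(a), let $\mu$ be a realizable vector for the core tiles whose group totals are~$g$. Use an amount $\mu_t$ of each core tile~$t$ in these tilings, and put the remaining amount $1-\mu_t$ into cross frames. Since $\mu$ is balanced, the leftover plugs can be paired up, and they exactly fill the vertical and horizontal frames. A filled frame is a rectangle with blank boundary, so it tiles the plane. Thus $f(g)$ is a convex combination of realizable vectors.

  For~(b), consider the central $L\times L$ part of a valid block of side $L+10$. Call a core tile \emph{free} if it is not the center of a cross frame. A neighbor of a core tile is a core tile or a plug, and in the second case the core tile is not free. So the neighbors of a free core tile in the central part are free core tiles. The central part therefore consists entirely of free core tiles, or contains none.

  Let $h_j$ be the frequency of the core tiles of group~$j$, minus the frequency of one fixed tile of the cross frame of group~$j$. For a single block, $h_j$ is the frequency of free core tiles of group~$j$ in the central part, up to an error~$O(1/L)$. For $f(g)$ we have $h_j=g_j/Z$. Let $\mu_0$ be the probability that the central part of the random block consists of free core tiles, and let $g'$ be its expected group frequencies in that event. Then $\mu_0g'=g/Z+O(\delta+1/L)$. Summing over the groups gives $\mu_0=1/Z+O(\delta+1/L)$, and hence $g'=g+O(\delta+1/L)$.
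\end{proof}

We use the following theorem of Aubrun and Sablik~\cite{aubrun} and of Durand, Romashchenko, and Shen~\cite{drs}. Let $Y$ be the set of bi-infinite sequences over a finite alphabet that avoid a recursively enumerable set of words. Then there are a two-dimensional shift of finite type and a letter-to-letter map whose image consists exactly of the arrays with constant columns and with rows in~$Y$. By the usual recoding, the shift can be given by allowed $2\times2$ blocks. It is thus a rule whose groups are the letters of~$Y$.

\begin{theorem}\label{thm:undecidable}
  There is a finite list of algebraic radii for which it is undecidable, given a family~$m$ and an integer~$a$, whether $A(m)\leq a$.
\end{theorem}
\begin{proof}
  Let $K\subseteq\{2,3,\dots\}$ be recursively enumerable and undecidable. For $n\geq2$, let $y_n$ be the sequence with letter~2 at the multiples of~$n^2$, letter~1 at the other multiples of~$n$, and letter~0 elsewhere. Define~$Y$ by forbidding two kinds of words: those that occur in no~$y_n$, and those of the form $x0^{n-1}x'$ with $x,x'\in\{1,2\}$ and $n\in K$. The first kind is decidable, since a word with two nonzero letters determines~$n$, and every other word occurs. The set~$Y$ consists of the shifts of the~$y_n$ with $n\notin K$, and the sequences with at most one nonzero letter.

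  Take the rule for~$Y$, and let
  \[
    g(n)=\Big(1-\frac1n,\ \frac1n-\frac1{n^2},\ \frac1{n^2}\Big).
  \]
  If $n\notin K$, then large blocks of an array with rows~$y_n$ show that $g(n)$ is realizable. Conversely, suppose that $g(n)$ is realizable. In each sequence of~$Y$, the nonzero letters have some frequency~$z$ and the letter~2 has frequency~$z^2$, where $z=0$ or $1/z\notin K$. Under the invariant measure, $z$ has mean $1/n$ and second moment~$1/n^2$. So $z=1/n$ almost surely, and $n\notin K$.

  Apply Lemma~\ref{lem:storage} to the rule, and Theorem~\ref{thm:simulation} to the resulting tiles. This fixes the radii. Given~$n$, compute $f=f(g(n))$, a common denominator~$M$, and the family~$m$ described in Theorem~\ref{thm:simulation}. If $n\notin K$, then part~(a) of that theorem, applied to the multiples of~$M$, gives $A(m)\leq M$. If $A(m)\leq M$, then by part~(c) the vector~$f$ is $(L,\delta)$-realizable for all~$L$ and all $\delta>0$. By Lemmas~\ref{lem:storage} and~\ref{lem:limit}, $g(n)$ is realizable, so $n\notin K$.
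\end{proof}

In this proof, $m$ and~$M$ can be taken to be polynomials in~$n$, and $K$ is neither finite nor cofinite. So for these radii the function~$A$ is not semi-algebraic. In particular, no phase diagram with finitely many phases describes it.

\begin{theorem}\label{thm:aperiodic}
  There is a finite family~$m$ of disks with algebraic radii such that every mixture of periodic packings with content~$m$ has area strictly larger than~$A(m)$.
\end{theorem}
\begin{proof}
  Durand et al.~\cite{drs} construct a tile set~$\W$ without periodic tilings that is self-similar. This means, in particular, that for some $s\geq2$ each tile can be replaced by a valid $s\times s$ block so that matching tiles become matching blocks. The tile frequencies in these blocks form a rational stochastic matrix. Let $f$ be a rational stationary vector of this matrix. Drawing a tile from~$f$ and substituting $j$ times shows that $f$ is $(s^j,0)$-realizable. So $f$ is realizable, and hence balanced.

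  Let $M$ be a common denominator of~$f$, and let $m$ be the family from Theorem~\ref{thm:simulation}. We have $A(m)\leq M$ by part~(a). By part~(b), every mixture with content~$m$ has area larger than~$M$.
\end{proof}

\section{\NEXP-Hardness of the Finite Case}\label{sec:nexp}

An instance of \textsc{CoinsInASquare} consists of radii $r_1,\dots,r_k$, multiplicities $m_1,\dots,m_k$ in binary, and a rational number~$s$. The question is whether $S(m)\leq s$.

\begin{theorem}\label{thm:nexp}
  \textsc{CoinsInASquare} is \NEXP-hard for a fixed list of algebraic radii. It is also \NEXP-hard when the input contains a constant number of rational radii, the largest less than~16 times the smallest.
\end{theorem}

We reduce from a problem of Gottesman and Irani~\cite{gottesman}. They give a fixed finite set of symbols, constraints on horizontally and vertically adjacent symbols, and a corner symbol, for which the following problem is \NEXP-complete. Given $n$ in binary, can an $n\times n$ square be filled so that the constraints hold and the corner symbol occupies all four corners? We may assume $n\geq3$, and we put $h=n+1$.

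\subparagraph{A grid of squares.}

For $d\geq4$, define a periodic array as follows. At a position with residues $(x,y)$ modulo~$d$, write $+$ if $x=y=0$, write $|$ if only $x=0$, and write $-$ if only $y=0$. At the remaining, \emph{inner} positions, write $<$, $=$, or~$>$ according to how $x$ compares with~$y$. We allow exactly the $2\times2$ blocks that occur in these arrays.

In addition, every inner letter carries a symbol of Gottesman and Irani. Adjacent inner letters must satisfy their constraints, and an inner letter diagonally adjacent to~$+$ must carry the corner symbol. These conditions define a rule. Its three groups are $\{+\}$, $\{|\}$, and the rest. Let
\[
  g=\Big(\frac1{h^2},\ \frac1h-\frac1{h^2},\ 1-\frac1h\Big).
\]

\begin{lemma}\label{lem:grid}
  If $n$ is a Yes-instance, then $g$ is realizable. There is a constant~$C''$ such that, if $n$ is a No-instance and $L\geq C''h^4$, then $g$ is not $(L,1/(C''h^4))$-realizable.
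\end{lemma}
\begin{proof}
  For a Yes-instance, repeat a solution in every square of the grid with $d=h$.

  Now let $n$ be a No-instance, and consider a valid $L\times L$ block. A column that contains $|$ or~$+$ consists only of these letters, and we call it a vertical line. Horizontal lines are defined in the same way. Suppose there are $xL$ vertical and $yL$ horizontal lines. Consider the following affine function of the group frequencies:
  \[
    \Phi=h^2\cdot\operatorname{freq}(+)-2h\big(\operatorname{freq}(+)+\operatorname{freq}(|)\big)+1 .
  \]
  It vanishes at~$g$, and for our block it equals $h^2xy-2hx+1$.

  If $x\leq1/(4h)$, then $\Phi\geq1/2$. Otherwise, two consecutive vertical lines have distance $d\leq8h$. Between them, each row that is not a line reads ${<}\cdots{<}\,{=}\,{>}\cdots{>}$, with exactly one letter~$=$. Give the row the position of this letter, a number from $1$ to $d-1$, and give a line the position~0. The allowed blocks force the position to increase by one modulo~$d$ from each row to the next. So the horizontal lines have spacing~$d$ throughout the block. By symmetry, so do the vertical lines. Thus $x$ and~$y$ are $1/d+O(1/L)$.

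  The block contains a complete square of the grid, which solves the instance $d-1$. Hence $d\neq h$, and
  \[
    \Phi=(h/d-1)^2+O(h^2/L)\geq\frac1{64h^2}-O(h^2/L).
  \]
  The coefficients of~$\Phi$ are $O(h^2)$. So the expected frequencies of any random valid block have distance at least $\Omega(h^{-4})-O(1/L)$ from~$g$.
\end{proof}

\subparagraph{The reduction.}

Apply Lemma~\ref{lem:storage} to this rule, and Theorem~\ref{thm:simulation} to the resulting tiles. The radii do not depend on~$n$. Given~$n$, compute $f=f(g)$. For a common denominator~$M$ of~$f$, let $m$ be the corresponding family.

Suppose that $n$ is a No-instance and that $m$ fits into a square of area $M(1+\xi)$. Let $L$ be a sufficiently large constant multiple of~$h^4$. If $L^2\xi$ is small, then Theorem~\ref{thm:simulation}(c) and Lemma~\ref{lem:storage}(b) show that $g$ is $(L,O(L^2\xi+1/L))$-realizable. By Lemma~\ref{lem:grid}, we must therefore have $\xi\geq\xi_0$, where $\xi_0=c\,h^{-12}$ for a rational constant $0<c<1$. This bound does not depend on~$M$.

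Choose $M$ to be a perfect square and so large that $CM^{-1/4}\leq\xi_0/4$. Put $s=(1+\xi_0/8)\sqrt M$. All these numbers have $O(\log n)$ bits and can be computed in polynomial time. If $n$ is a Yes-instance, then $S(m)\leq s$ by Lemmas~\ref{lem:grid} and~\ref{lem:storage}(a) and Theorem~\ref{thm:simulation}(a). If $n$ is a No-instance, then
\[
  S(m)\geq\sqrt{(1+\xi_0)M}>(1+\xi_0/8)\,s .
\]
This proves the first statement of Theorem~\ref{thm:nexp}. The gap also shows that the answer does not change if each radius is decreased by a factor of at most $1+\xi_0/8$. Rational approximations of this quality can be computed in polynomial time, which proves the second statement.

\section{Conclusions}

For disks of finitely many sizes in prescribed proportions, no algorithm decides whether a given density can be reached, and periodic packings do not suffice to reach the optimum. Our list of radii is long, although all radii are close to just three values. It would be interesting to know how few sizes are needed, and in particular whether the problem is decidable for two sizes.

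Our methods leave three natural variants open. First, we prescribe the proportions of the disks. If they may be chosen freely, then our counting argument does not apply, and we do not know whether the optimum can be aperiodic. Second, Theorems~\ref{thm:undecidable} and~\ref{thm:aperiodic} use exact tangencies and hence algebraic radii. We do not know whether they hold for rational radii. Third, Theorem~\ref{thm:nexp} relies on binary multiplicities, so it does not decide whether packing an explicitly listed set of disks is in~\NP.

\end{document}
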